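\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\eps{\varepsilon}
\def\D{{\mathscr D}}\def\X{{\mathscr X}}\def\U{{\mathscr U}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Waring's problem]{On Waring's problem for shifted primes and for integers with a large prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an absolute constant $C$ such that, when $k\ge 3$ and $0<\theta<1$, every large natural number is a sum of at most $Ck/\theta^2$ $k$-th powers of integers $x$, each having a prime factor exceeding $x^{1-\theta}$. Every large natural number is also a sum of at most $Ck$ $k$-th powers of integers $(p-1)/2$, with $p$ an odd prime. Both results follow from a transference principle: an optimal mean value estimate for $k$-th powers passes from a set of integers of size $P^\theta$ to every set of their multiples up to $P$.
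\end{abstract}
\maketitle

\section{Introduction}
For most of a century, Waring's problem and its analogue for primes were known to be soluble with a number of summands of the same order of magnitude. Write $G(k)$ for the least $s$ such that all large natural numbers are sums of at most $s$ positive $k$-th powers. Write $H(k)$ for the least $s$ such that all large natural numbers obeying the necessary congruence conditions are sums of $s$ $k$-th powers of primes. The methods of Vinogradov and Hua (see \cite{Hua,Vau}) show that both numbers are $O(k\log k)$. Later refinements led to the estimate
\[
G(k)\le \lceil k(\log k+4.20032)\rceil
\]
of Br\"udern and Wooley \cite{BW} and, for large $k$, to the estimate
\[
H(k)\le (4k-2)\log k-(2\log 2-1)k-3
\]
of Kumchev and Wooley \cite{KW}. Very recently, Chow and Dietmann \cite{CD} proved that $G(k)\ll k$, and Davidson \cite{Dav} then showed that $G(k)<6.873k$.

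These linear bounds are proved by removing the prime factors of the variables a few at a time. The argument needs every prime factor to be small, and this is so even for the almost-prime variables of \cite[Theorem 1.3]{Dav}. Our purpose is to obtain linear bounds for variables that are close to being prime. When $0<\theta<1$, let $H_\theta(k)$ be the least $s$ such that all large natural numbers are sums of at most $s$ $k$-th powers of natural numbers $x$, each having a prime factor exceeding $x^{1-\theta}$.

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that $H_\theta(k)\le Ck/\theta^2$ whenever $k\ge 3$ and $0<\theta<1$.
\end{theorem}

The small cofactor may be exchanged for a shift. Let $H^*(k)$ be the least $s$ such that all large natural numbers are sums of at most $s$ $k$-th powers of natural numbers $x$ for which $2x+1$ is prime.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that $H^*(k)\le Ck$ whenever $k\ge 3$.
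\end{theorem}

Thus every large multiple of $2^k$ has the form
\[
(p_1-1)^k+\dots+(p_s-1)^k
\]
with $s\le Ck$ and all variables prime. Since $G(k)\ge k+1$, the dependence on $k$ in each theorem has the correct order. We know of no earlier bound of order smaller than $k\log k$ in either problem.

Both theorems are deduced from a mean value estimate in which most of each variable is arbitrary. We write $e(z)=e^{2\pi iz}$.

\begin{theorem}\label{t3}
There is an absolute constant $C_0$ with the following property. For each $k\ge 3$ there are sets $\D(Z)\subseteq [1,Z]\cap\Z$, with $\card\D(Z)\gg_k Z$ for large $Z$, such that the estimate
\[
\int_0^1\Bigl|\sum_{x\in\X}e(\alpha x^k)\Bigr|^s\d\alpha\ll_{k,s,\theta}P^{s-k}
\]
holds whenever $0<\theta\le \frac12$, $s\ge C_0k/\theta^2$, and $\X$ is a set of natural numbers not exceeding $P$, each divisible by some element of $\D(P^\theta)$.
\end{theorem}

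The set $\X$ needs no multiplicative structure of its own. Theorem \ref{t3} therefore applies to any reasonably dense sequence that is well distributed in the zero class to moduli up to $P^\theta$. For comparison, Vinogradov's mean value theorem \cite{BDG} gives an estimate of this strength for arbitrary sets only when $s$ has order $k^2$.

We fall short of the bound $H(k)\ll k$ which motivates this work, and we do not improve the known bounds for $G(k)$ or $H(k)$ themselves. The obstacle is described in \S7.

The proof of Theorem \ref{t3} has two ingredients. One is the mean value estimate of Chow and Dietmann, which supplies the sets $\D(Z)$ and is used without reference to its proof. The other deals with the cofactors $m$. We need to know that the lattice of integral solutions of
\[
y_1m_1^k+\dots+y_Jm_J^k=0
\]
contains $J-1$ independent short vectors. We cannot prove this for general $m_1,\dots,m_J$. When these numbers are close together, however, the vectors can be written down. It turns out that close cofactors are the only ones we need: if a proportion $\delta$ of all cofactors contribute to a large value of the exponential sum, then many $J$-tuples of them lie in intervals of length $O(1/\delta)$.

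The identities that furnish the short vectors are Hermite--Pad\'e approximations to binomial functions, of the kind studied by Mahler \cite{Mah}. Related identities for the powers of neighbouring integers were used by Halberstam and Roth \cite{HR} in work on gaps between $k$-free numbers. The passage from a large sum to products of well-placed terms is in the spirit of Bourgain and Guth \cite{BG}. Our contribution is the use of these devices to transfer mean value estimates.

In \S2 we collect the known mean value estimates that we need. The lattice is studied in \S3, and Theorem \ref{t3} is proved in \S4. In \S5 we apply the circle method with prime variables, and in \S6 we deduce Theorems \ref{t1} and \ref{t2}. Some remarks on the scope of the method follow in \S7.

\section{Infrastructure}
Throughout, $k\ge 3$ is an integer, $P$ is large, and $p$ denotes a prime. Statements involving $\eps$ hold for every $\eps>0$. Constants called $C,C_0,C_1$ are absolute. From now on, implicit constants may depend on $k$, $\theta$, $\eps$ and the other fixed exponents, but never on the sets of integers under discussion.

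An even moment of an exponential sum counts the solutions of a Diophantine equation. It does not decrease when the range of any variable is enlarged, and we use this fact repeatedly.

\begin{lemma}\label{l21}
There is an absolute constant $C_1$ such that, for each $k\ge 3$, there exist an even natural number $r\le C_1k$, a number $\kappa=\kappa(k)\in(0,1)$, and sets $\D(Z)\subseteq(\kappa Z,Z]\cap\Z$ which for large $Z$ satisfy $\card\D(Z)\ge\frac12\kappa Z$ and
\[
\int_0^1\Bigl|\sum_{z\in\D(Z)}e(\alpha z^k)\Bigr|^r\d\alpha\ll Z^{r-k+4/k^2}.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{CD}, there are an integer $r$, bounded by an absolute multiple of $k$, a number $d_k>0$, and sets $\mathscr A_k(Z)\subseteq[1,Z]\cap\Z$ with $\card\mathscr A_k(Z)\sim d_kZ$, for which the displayed estimate holds with $\mathscr A_k(Z)$ in place of $\D(Z)$. (For bounded $k$ this is contained in Hua's lemma.) The trivial bound for the sum allows us to increase $r$ by one, so we may suppose that $r$ is even. The estimate is then inherited by subsets. Take $\kappa=\frac12d_k$ and $\D(Z)=\mathscr A_k(Z)\cap(\kappa Z,Z]$.
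\end{proof}

These are the sets $\D(Z)$ of Theorem \ref{t3}. When $\X\subseteq[1,P]\cap\Z$, we put
\[
F(\alpha)=\sum_{x\in\X}e(\alpha x^k)\quad\text{and}\quad f(\alpha)=\sum_{1\le x\le P}e(\alpha x^k).
\]
The next lemma removes a small excess from the exponent in a mean value estimate. The argument is that of Davidson \cite[\S6]{Dav}, with $f$ in place of a smooth Weyl sum.

\begin{lemma}\label{l22}
Suppose that $u>2k$ is even, and that
\[
\int_0^1|F(\alpha)|^u\d\alpha\ll P^{u-k+20/k^2}.
\]
Then for all $s\ge u+22$ one has $\int_0^1|F(\alpha)|^s\d\alpha\ll P^{s-k}$.
\end{lemma}

\begin{proof}
Since $|F|\le P$, it suffices to take $s=u+22$. Let $\mathfrak M$ be the set of $\alpha\in[0,1)$ for which $|q\alpha-a|\le P^{1-k}$ for some coprime integers $a,q$ with $1\le q\le P$, and let $\mathfrak m=[0,1)\setminus\mathfrak M$.

When $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, it is shown in \cite[Theorem 5]{Bou} that
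\[
f(\alpha)\ll P^{1+\eps}\bigl(q^{-1}+P^{-1}+qP^{-k}\bigr)^{1/(k(k-1))}.
\]
By Dirichlet's theorem, therefore, $f(\alpha)\ll P^{1-1/k^2}$ on $\mathfrak m$. On $\mathfrak M$, it follows from \cite[Theorems 4.1 and 4.2]{Vau} that
\[
f(\alpha)\ll P(q+P^k|q\alpha-a|)^{-1/k}+P^{1/2+\eps}.
\]
The first term dominates, and as $s>2k$ we obtain $\int_{\mathfrak M}|f|^s\d\alpha\ll P^{s-k}$.

Write $I=\int_0^1|F|^s\d\alpha$. We enlarge the ranges of $22$ variables, and then apply H\"older's inequality on $\mathfrak M$. This gives
\[
I\le\int_0^1|f|^{22}|F|^u\d\alpha\ll P^{s-k-2/k^2}+(P^{s-k})^{22/s}I^{1-22/s}.
\]
Hence $I\ll P^{s-k}$.
\end{proof}

\section{Linear relations among neighbouring powers}
In this section $J\ge2$ and $\nu$ are fixed natural numbers with
\begin{equation}\label{31}
(J-1)\nu\ge k+J.
\end{equation}
Also, $m_1,\dots,m_J$ are integers satisfying
\begin{equation}\label{32}
1\le m_1<\dots<m_J\le Y\quad\text{and}\quad m_J-m_1\le H.
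\end{equation}
Implicit constants depend only on $k$, $J$ and $\nu$. We study the lattice
\[
\Lambda(\mathbf m)=\{\mathbf y\in\Z^J:y_1m_1^k+\dots+y_Jm_J^k=0\}.
\]

\begin{lemma}\label{l31}
The lattice $\Lambda(\mathbf m)$ contains $J-1$ linearly independent vectors, each of length $O(Y^{\nu-1}H^{\nu J^2})$.
\end{lemma}

\begin{proof}
Put $N=k+\nu-1$ and $D(w)=(w-m_1)\cdots(w-m_J)$. For $R\in\Q[w]$, define
\[
\rho_i(R)=\operatorname*{Res}_{w=m_i}\frac{w^NR(w)}{D(w)^\nu}\quad\text{and}\quad\rho(R)=(\rho_1(R),\dots,\rho_J(R)).
\]
The linear map $\rho:\Q[w]\to\Q^J$ is surjective, because it sends $D(w)^\nu/(w-m_i)$ to $m_i^N$ times the $i$-th unit vector.

For each integer $d\ge0$, put
\[
R_d(w)=w^d\bigl((N+1+d)D(w)-(\nu-1)wD'(w)\bigr).
\]
Then $w^NR_dD^{-\nu}$ is the derivative of $w^{N+1+d}D^{1-\nu}$, and so $\rho(R_d)=\mathbf 0$. The polynomial $R_d$ has degree at most $d+J$, and the coefficient of $w^{d+J}$ is $N+1+d-(\nu-1)J$. This vanishes for at most one value of $d$. Hence $\Q[w]$ is spanned by the polynomials of degree less than $J$, the polynomials $R_d$, and at most one further monomial. It follows that the image under $\rho$ of the polynomials of degree less than $J$ has dimension at least $J-1$. Thus, among the vectors
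\[
\rho\bigl((w-m_1)^j\bigr)\quad(0\le j<J),
\]
there are $J-1$ that are linearly independent.

Fix $R=(w-m_1)^j$ with $0\le j<J$. By \eqref{31}, the degree of $w^NR$ is at most $k+\nu+J-2\le J\nu-2$. The residue of $w^NRD^{-\nu}$ at infinity therefore vanishes, whence
\begin{equation}\label{33}
\rho_1(R)+\dots+\rho_J(R)=0.
\end{equation}
Now $\rho_i(R)$ is the coefficient of $\xi^{\nu-1}$ in the power series
\[
(m_i+\xi)^N(m_i-m_1+\xi)^j\prod_{l\ne i}(m_i-m_l+\xi)^{-\nu}.
\]
It is thus a linear combination, with integral coefficients of size $O(1)$, of the $O(1)$ numbers
\[
m_i^{N-a}(m_i-m_1)^{j-b}\prod_{l\ne i}(m_i-m_l)^{-\nu-c_l}.
\]
Here $a$, $b$ and the $c_l$ are non-negative integers with sum $\nu-1$, and $b\le j$. In particular, one has $0\le N-a-k\le\nu-1$ and $\nu+c_l<2\nu$. Put
\[
\Delta=\prod_{1\le i<l\le J}(m_l-m_i)^{2\nu}\quad\text{and}\quad y_i=\Delta m_i^{-k}\rho_i(R).
\]
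Then $y_i$ is an integer, and by \eqref{32} we have
\[
y_i\ll H^{\nu J(J-1)}Y^{\nu-1}H^{J-1}\le Y^{\nu-1}H^{\nu J^2}.
\]
By \eqref{33}, the vector $\mathbf y$ lies in $\Lambda(\mathbf m)$. It is obtained from $\rho(R)$ by an invertible diagonal map that does not depend on $j$. Linear independence is therefore preserved, and the lemma follows.
\end{proof}

\begin{lemma}\label{l32}
Suppose that $B\ge Y^{\nu-1}H^{\nu J^2}$. Then
\[
\card\bigl(\Lambda(\mathbf m)\cap[-B,B]^J\bigr)\ll B^{J-1}(H/m_J)^k.
\]
\end{lemma}

\begin{proof}
Let $h=(m_1,\dots,m_J)$. This divides $m_2-m_1$, so that $h\le H$. The lattice $\Lambda(\mathbf m)$ consists of the integral points of the hyperplane orthogonal to the primitive vector $h^{-k}(m_1^k,\dots,m_J^k)$. Its determinant is the length of this vector, and is therefore at least $(m_J/H)^k$.

By Lemma \ref{l31}, every point of the hyperplane lies within distance $O(B)$ of the lattice. The Voronoi cells of the points being counted thus lie in a ball in the hyperplane of radius $O(B)$. These cells have disjoint interiors, and each has volume equal to the determinant. A comparison of volumes completes the proof.
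\end{proof}

\section{Mean value estimates for sets of multiples}
We first work with an arbitrary set $\D$. Suppose that
\begin{equation}\label{41}
0<\theta\le\tfrac12,\qquad\theta k\ge8,\qquad Z=P^\theta,\qquad P^{1/2}\le Y\le P.
\end{equation}
Let $\D\subseteq[1,Z]\cap\Z$, and write
\[
h(\alpha)=\sum_{z\in\D}e(\alpha z^k)\quad\text{and}\quad\Phi(\alpha)=\sum_{1\le m\le Y}|h(m^k\alpha)|.
\]
Let $r$ be an even natural number, and let $\Theta\ge1$ be a number for which
\begin{equation}\label{42}
\int_0^1|h(\alpha)|^r\d\alpha\le\Theta Z^{r-k}.
\end{equation}

We apply the results of \S3 with
\[
J=\lceil4/\theta\rceil+1\quad\text{and}\quad\nu=1+\Bigl\lceil\frac{k+1}{J-1}\Bigr\rceil.
\]
Then \eqref{31} holds. Since $\nu-1<\frac14\theta(k+1)+1$, we find from \eqref{41} that
\begin{equation}\label{43}
J\le5/\theta,\qquad\nu-1\le\tfrac12\theta k,\qquad\nu\le\theta k.
\end{equation}
Put $\delta_0=P^{-1/(2J^2)}$. When $\delta_0\le\delta\le1$, we call an integral $J$-tuple $\mathbf m$ a {\it $\delta$-cluster} if
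\[
\tfrac14\delta Y<m_1<\dots<m_J\le Y\quad\text{and}\quad m_J-m_1\le8J/\delta.
\]
The number of $\delta$-clusters is $O(\delta^{1-J}Y)$.

\begin{lemma}\label{l41}
Uniformly for $\delta_0\le\delta\le1$ and for $\delta$-clusters $\mathbf m$, one has
\[
\int_0^1\prod_{i=1}^J|h(m_i^k\alpha)|^r\d\alpha\ll\Theta^J\delta^{-2k}Z^{rJ}(YZ)^{-k}.
\]
\end{lemma}

\begin{proof}
As $r$ is even, we may write
\[
|h(\alpha)|^r=\sum_{|y|\le rZ^k}c(y)e(\alpha y),
\]
and \eqref{42} shows that $|c(y)|\le\Theta Z^{r-k}$. By orthogonality, the integral in the lemma is at most
\[
(\Theta Z^{r-k})^J\card\bigl(\Lambda(\mathbf m)\cap[-rZ^k,rZ^k]^J\bigr).
\]
Take $H=8J/\delta$. Since $\delta\ge\delta_0$, it follows from \eqref{43} that
\[
Y^{\nu-1}H^{\nu J^2}\ll P^{\theta k/2}P^{\nu/2}\le Z^k.
\]
We may therefore apply Lemma \ref{l32} with $B$ a large constant multiple of $Z^k$. As $m_J>\frac14\delta Y$, the number of lattice points is $O(Z^{k(J-1)}\delta^{-2k}Y^{-k})$, and the lemma follows.
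\end{proof}

We next bound the measure of the set on which $\Phi$ is large. Define
\[
\mathfrak E(\delta)=\{\alpha\in[0,1):\Phi(\alpha)>\delta YZ\}
\]
and
\[
\sigma=\max\{(r+1)J+2k,\,4kJ^2\}.
\]

\begin{lemma}\label{l42}
Uniformly for $0<\delta\le1$, one has
\[
\mes\mathfrak E(\delta)\ll\Theta^J\delta^{-\sigma}(YZ)^{-k}.
\]
\end{lemma}

\begin{proof}
When $\delta<\delta_0$, we have $\delta^{-\sigma}\ge P^{2k}\ge(YZ)^k$, and the bound is trivial. Suppose then that $\delta\ge\delta_0$. Since $P$ is large, this implies that $\delta Y\ge4J$.

Let $\alpha\in\mathfrak E(\delta)$. Call an integer $m$ {\it good} when
\[
\tfrac14\delta Y<m\le Y\quad\text{and}\quad|h(m^k\alpha)|>\tfrac14\delta Z.
\]
The other values of $m$ contribute at most $\frac12\delta YZ$ to $\Phi(\alpha)$, so more than $\frac12\delta Y$ integers are good. List these in increasing order, and cut the list into blocks of $J$ consecutive members, discarding any remainder. This produces at least $\delta Y/(4J)$ blocks. Their diameters sum to less than $Y$, so at most $\delta Y/(8J)$ of them have diameter exceeding $8J/\delta$. At least $\delta Y/(8J)$ blocks are therefore $\delta$-clusters. On summing over all $\delta$-clusters, we deduce that
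\[
\sum_{\mathbf m}\prod_{i=1}^J|h(m_i^k\alpha)|^r\ge\frac{\delta Y}{8J}\Bigl(\frac{\delta Z}{4}\Bigr)^{rJ}\quad(\alpha\in\mathfrak E(\delta)).
\]
We integrate this inequality and apply Lemma \ref{l41}, obtaining
\[
\delta^{rJ+1}YZ^{rJ}\mes\mathfrak E(\delta)\ll\delta^{1-J}Y\cdot\Theta^J\delta^{-2k}Z^{rJ}(YZ)^{-k}.
\]
Hence $\mes\mathfrak E(\delta)\ll\Theta^J\delta^{-(r+1)J-2k}(YZ)^{-k}$, as required.
\end{proof}

The transference principle now follows.

\begin{theorem}\label{t43}
Suppose that \eqref{41} and \eqref{42} hold, and that $u>\sigma$. Then
\[
\int_0^1\Bigl(\sum_{1\le m\le Y}\Bigl|\sum_{z\in\D}e(\alpha(mz)^k)\Bigr|\Bigr)^u\d\alpha\ll\Theta^J(YZ)^{u-k}.
\]
\end{theorem}

\begin{proof}
Since $0\le\Phi\le YZ$, the integral is equal to
\[
u(YZ)^u\int_0^1\delta^{u-1}\mes\mathfrak E(\delta)\d\delta.
\]
The estimate is therefore a consequence of Lemma \ref{l42}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t3}]
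By Lemma \ref{l22}, it is enough to find an even integer $u>2k$, bounded by an absolute multiple of $k/\theta^2$, for which
\begin{equation}\label{44}
\int_0^1|F(\alpha)|^u\d\alpha\ll P^{u-k+20/k^2}.
\end{equation}

Suppose first that $\theta k<8$. We take $u=k(k+1)$, so that $u\le2k^2\le8k/\theta^2$. The main conjecture in Vinogradov's mean value theorem \cite{BDG} implies that $\int_0^1|f|^u\d\alpha\ll P^{u-k+\eps}$, and \eqref{44} follows.

Suppose next that $\theta k\ge8$. With $r$ and $\kappa$ as in Lemma \ref{l21}, take $Z=P^\theta$, $\D=\D(Z)$ and $Y=P/(\kappa Z)$. Then \eqref{41} holds, and \eqref{42} holds for some $\Theta\ll Z^{4/k^2}$. By \eqref{43}, we have $\Theta^J\ll P^{20/k^2}$. Let $u$ be the least even integer exceeding $\sigma$. Since $r\le C_1k$ and $J\le5/\theta$, this is at most an absolute multiple of $k/\theta^2$.

Every $x\in\X$ has the form $x=mz$ with $z\in\D$, and here $m\le Y$ because $z>\kappa Z$. On comparing the underlying equations and applying Theorem \ref{t43}, we conclude that
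\[
\int_0^1|F(\alpha)|^u\d\alpha\le\int_0^1\Bigl|\sum_{1\le m\le Y}h(m^k\alpha)\Bigr|^u\d\alpha\ll P^{u-k+20/k^2}.
\]
This confirms \eqref{44}.
\end{proof}

\section{The treatment of prime variables in general terms}
Theorem \ref{t3} loses no power of $P$. The classical estimates for exponential sums over primes therefore suffice for the circle method. We take care that the major arcs require only $4k$ further variables, and that they impose no congruence condition.

Write $L=\log P$. We treat two weights $w$, supported on $[1,P]\cap\Z$, at the same time. With each we associate probability measures $\mu_p$ on the rings $\Z_p$ of $p$-adic integers.

\smallskip
\noindent{\it Case A.} Let $\mathscr Z$ be the set of squares of the divisors of $\prod_{p\le2k}p$. Put
\[
w(x)=\frac{z\log p}{\card\mathscr Z}\quad\text{when $x=zp$, $z\in\mathscr Z$ and $P^{1/2}<x\le P$,}
\]
and put $w(x)=0$ otherwise. The representation $x=zp$ is unique when it exists. For $p>2k$, let $\mu_p$ be the uniform measure on $\Z_p^\times$. For $p\le2k$, let $\mu_p$ be the average of the uniform measures on $\Z_p^\times$ and $p^2\Z_p^\times$.

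\smallskip
\noindent{\it Case B.} Put $w(x)=\frac12\log(2x+1)$ when $1\le x\le P$ and $2x+1$ is prime, and put $w(x)=0$ otherwise. Let $\mu_p$ be the uniform measure on $\{x\in\Z_p:2x+1\in\Z_p^\times\}$.

\smallskip
In either case, put
\[
g(\alpha)=\sum_xw(x)e(\alpha x^k)\quad\text{and}\quad\mu(b;q)=\prod_{p^j\|q}\mu_p(b+p^j\Z_p).
\]
Then $g(\alpha)\ll P$. For fixed $A,B>0$, the Siegel--Walfisz theorem gives
\begin{equation}\label{51}
\sum_{\substack{x\le X\\ x\equiv b\ (\mathrm{mod}\ q)}}w(x)=\mu(b;q)X+O(PL^{-A})\quad(0\le X\le P,\ q\le L^B).
\end{equation}
In Case A we have used the fact that, as $z$ runs over $\mathscr Z$, its valuations at the primes $p\le2k$ take the values $0$ and $2$ independently.

Let $\mathfrak K(Q)$ be the set of $\alpha\in[0,1)$ with $|\alpha-a/q|\le QP^{-k}$ for some coprime integers $a,q$ satisfying $1\le q\le Q$. Put $\mathfrak k(Q)=[0,1)\setminus\mathfrak K(Q)$.

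\begin{lemma}\label{l51}
For each $A>0$ there is a number $B\ge1$ such that $g(\alpha)\ll PL^{-A}$ for all $\alpha\in\mathfrak k(L^B)$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 10]{Hua}. There is a number $B_0=B_0(A,k)$ such that, if $\varphi_0$ is a real polynomial of degree $k$ with leading coefficient $a/q$, where $(a,q)=1$ and $(\log X)^{B_0}<q\le X^k(\log X)^{-B_0}$, then
\begin{equation}\label{52}
\sum_{p\le X}e(\varphi_0(p))\ll X(\log X)^{-A-1}.
\end{equation}
Put $B_1=B_0+k(A+1)+1$ and $B=B_1+1$.

Apart from an error $O(P^{1/2})$, the sum $g(\alpha)$ is a fixed linear combination of sums
\begin{equation}\label{53}
\sum_{p\le X}(\log p)e(\varphi(p))\quad(X\le3P).
\end{equation}
Here $\varphi$ has degree $k$, and its leading coefficient $\lambda$ is $\alpha z^k$ in Case A and $\alpha/2^k$ in Case B. Choose coprime $a,q$ with $1\le q\le P^kL^{-B_1}$ and $|q\lambda-a|\le L^{B_1}P^{-k}$. If $q\le L^{B_1}$, then $\alpha\in\mathfrak K(L^B)$. So for $\alpha\in\mathfrak k(L^B)$ we have $q>L^{B_1}$, and hence $|\lambda-a/q|\le P^{-k}$.

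Let $\varphi_0$ be obtained from $\varphi$ by replacing $\lambda$ with $a/q$. For all $X\le3P$, the sum in \eqref{52} is then $O(PL^{-A-1})$. This is trivial for $X\le PL^{-A-1}$, and for larger $X$ the hypotheses of \eqref{52} are satisfied. By partial summation, the sum \eqref{53} is $O(PL^{-A})$.
\end{proof}

We turn to the singular series. When $m\in\Z$ and $t$ is a natural number, write
\[
T(q,a)=\sum_{b=1}^q\mu(b;q)e(ab^k/q),\qquad V(q,m)=\sum_{\substack{a=1\\(a,q)=1}}^qT(q,a)^te(-am/q),
\]
and put $\mathfrak S(m)=\sum_{q\ge1}V(q,m)$.

\begin{lemma}\label{l52}
Suppose that $t\ge4k$. Then, uniformly in $m$, one has $V(q,m)\ll q^{-2}$ and $\mathfrak S(m)\gg1$.
\end{lemma}

\begin{proof}
Hua's estimate \cite[Theorem 7.1]{Vau} states that
\[
\sum_{y=1}^qe\bigl((a_1y+\dots+a_ky^k)/q\bigr)\ll q^{1-1/k+\eps}\quad\text{when }(q,a_1,\dots,a_k)=1.
\]
It implies that, for $p\nmid a$ and $i\ge0$, one has
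\[
\int_{b+p^i\Z_p}e(ax^k/p^j)\d x\ll p^{j(\eps-1/k)},
\]
the integral being taken with respect to Haar measure on $\Z_p$. Indeed, this is trivial when $j\le ik$. Otherwise we substitute $x=b+p^iy$, which introduces a factor $p^{-i}$, and observe that the coefficient of $y^k$ has denominator $p^{j-ik}$.

The density of $\mu_p$ is a linear combination of at most four indicator functions of residue classes, with coefficients bounded in terms of $k$. Hence $T(p^j,a)\ll p^{j(\eps-1/k)}$. The Chinese remainder theorem now gives $T(q,a)\ll q^{\eps-1/k}$ for $(a,q)=1$, and so $V(q,m)\ll q^{-2}$. It also shows that $\mathfrak S(m)=\prod_p\chi_p(m)$, where
\[
\chi_p(m)=\sum_{j\ge0}V(p^j,m)=\lim_{j\to\infty}p^j\mu_p^{\otimes t}\{\mathbf x:x_1^k+\dots+x_t^k\equiv m\ (\mathrm{mod}\ p^j)\}.
\]
Since $\chi_p(m)=1+O(p^{-2})$, it remains to bound $\chi_p(m)$ away from zero for each fixed $p$.

Let $p^\tau\|k$. Put $\gamma=\tau+1$ for odd $p$, and $\gamma=\tau+2$ for $p=2$. We claim that the congruence
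\begin{equation}\label{54}
x_1^k+\dots+x_t^k\equiv m\pmod{p^\gamma}
\end{equation}
has a solution with all $x_i$ in the support of $\mu_p$, and with $x_1$ a unit.

Let $\U$ be the set of classes modulo $p^\gamma$ of the $k$-th powers of the units in the support. Then $\card\U\ge p^\gamma/(4k)$. For $p=2$ this holds because $2^\gamma\le4k$. For odd $p$, the support contains at least $(p-2)p^{\gamma-1}$ reduced classes, and at most $k$ of these have the same $k$-th power.

In Case B, and in Case A with $p\le2k$, the support contains an element whose $k$-th power is divisible by $p^\gamma$, namely $0$ and $p^2$ respectively. We add $t-1$ copies of $\U\cup\{0\}$ to $\U$. By the Cauchy--Davenport--Chowla theorem \cite[Lemma 2.14]{Vau}, the resulting set has at least $\min\{p^\gamma,t\card\U\}=p^\gamma$ elements. In Case A with $p>2k$, we have $\gamma=1$ and $\card\U\ge(p-1)/k\ge2$. Then $t(\card\U-1)+1\ge p$, and the Cauchy--Davenport theorem shows that every class is a sum of $t$ elements of $\U$. This proves the claim.

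Fix such a solution of \eqref{54}. The tuples $(y_2,\dots,y_t)$ congruent to $(x_2,\dots,x_t)$ modulo $p^\gamma$ have measure at least some $c>0$ that is independent of $m$. For each of them, Hensel's lemma provides $y\equiv x_1\pmod p$ with $y^k=m-y_2^k-\dots-y_t^k$. The density of $\mu_p$ is at least $\frac12$ throughout the class of $x_1$ modulo $p$, so that $\mu_p(y+p^j\Z_p)\ge\frac12p^{-j}$ for $j\ge1$. Therefore $\chi_p(m)\ge\frac12c$.
\end{proof}

We can now establish a general representation theorem. It requires no information about the distribution of $\X$ in residue classes.

\begin{theorem}\label{t53}
Let $0<\theta\le\frac12$ and $c>0$, and let $s\ge C_0k/\theta^2$ and $t\ge4k$ be integers. Let $n$ be a large natural number, and put $P=n^{1/k}$ and $P_1=(n/(2s))^{1/k}$. Suppose that $\X$ is a set of at least $PL^{-c}$ natural numbers not exceeding $P_1$, each divisible by some element of $\D(P_1^\theta)$. Then, in both Case A and Case B, the equation
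\[
x_1^k+\dots+x_s^k+y_1^k+\dots+y_t^k=n
\]
has a solution with $x_i\in\X$ and $w(y_j)>0$ for all $i$ and $j$.
\end{theorem}

\begin{proof}
The number of solutions, counted with weight $w(y_1)\cdots w(y_t)$, is
\[
\int_0^1F(\alpha)^sg(\alpha)^te(-n\alpha)\d\alpha.
\]
Apply Lemma \ref{l51} with $A=cs+1$, and put $Q=L^B$. By Theorem \ref{t3}, the minor arcs $\mathfrak k(Q)$ contribute
\begin{equation}\label{55}
\ll P^tL^{-A}\int_0^1|F(\alpha)|^s\d\alpha\ll P^{s+t-k}L^{-A}\le(\card\X)^sP^{t-k}L^{-1}.
\end{equation}

Write $v(\beta)=\int_0^Pe(\beta\xi^k)\d\xi$, so that $v(\beta)\ll P(1+P^k|\beta|)^{-1/k}$. When $q\le Q$ and $|\beta|\le QP^{-k}$, it follows from \eqref{51} by partial summation that
\[
g(a/q+\beta)=T(q,a)v(\beta)+O(PQ^{-4}).
\]
The arcs forming $\mathfrak K(Q)$ are disjoint and have total measure $O(Q^3P^{-k})$. We integrate over them and complete the singular series and singular integral, using Lemma \ref{l52} and the bound for $v$. With the classical evaluation of the singular integral, this gives, uniformly for $1\le m\le n$,
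\[
\int_{\mathfrak K(Q)}g(\alpha)^te(-m\alpha)\d\alpha=\frac{\Gamma(1+1/k)^t}{\Gamma(t/k)}\mathfrak S(m)m^{t/k-1}+O(P^{t-k}Q^{-1}).
\]
By Lemma \ref{l52}, the right hand side is $\gg P^{t-k}$ when $\frac12n\le m\le n$. For every $\mathbf x\in\X^s$, the integer $m=n-x_1^k-\dots-x_s^k$ lies in this range. On summing over $\mathbf x$, we see that the major arcs contribute $\gg(\card\X)^sP^{t-k}$. This exceeds \eqref{55} for large $n$.
\end{proof}

\section{The proofs of Theorems \ref{t1} and \ref{t2}}
It remains to choose the set $\X$. In each proof we take $t=4k$, and we take $s$ to be the least integer permitted in the application of Theorem \ref{t53}. The numbers $P$ and $P_1$ are as in that theorem.

\begin{proof}[The proof of Theorem \ref{t1}]
Let $0<\theta<1$. We use Case A of Theorem \ref{t53}, with $\theta/2$ in place of $\theta$. Put $Z=P_1^{\theta/2}$ and
\[
\X=\{dp:d\in\D(Z),\ P_1/(2Z)<p\le P_1/Z\}.
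\]
For large $n$, the primes here exceed both $Z$ and $P_1^{1-\theta}$. The products $dp$ are therefore distinct, so that $\card\X\gg P/L$, and each $x\in\X$ has a prime factor exceeding $x^{1-\theta}$. An integer $y$ with $w(y)>0$ exceeds $P^{1/2}$ and is a bounded multiple of a prime, so it too has a prime factor exceeding $y^{1-\theta}$. Theorem \ref{t53}, with $c=2$, now gives
\[
H_\theta(k)\le\lceil4C_0k/\theta^2\rceil+4k.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
We use Case B of Theorem \ref{t53}, with $\theta=\frac13$. Put $Z=P_1^{1/3}$. Let $\X$ be the set of natural numbers $x\le P_1$ that have a divisor in $\D(Z)$, and for which $2x+1$ is prime. Write $X=2P_1+1$, and let $\tau(x)$ be the number of divisors of $x$. By the Bombieri--Vinogradov theorem and Lemma \ref{l21},
\[
\sum_{x\in\X}\tau(x)\ge\sum_{d\in\D(Z)}\pi(X;2d,1)=\operatorname{li}(X)\sum_{d\in\D(Z)}\frac1{\phi(2d)}+O(PL^{-2})\gg PL^{-1}.
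\]
Since $\sum_{x\le P}\tau(x)^2\ll PL^3$, Cauchy's inequality yields $\card\X\gg PL^{-5}$. Theorem \ref{t53}, with $c=6$, now gives
\[
H^*(k)\le\lceil9C_0k\rceil+4k.\qedhere
\]
\end{proof}

\section{Remarks on upper bounds for $H(k)$}
Theorem \ref{t1} is uniform in $\theta$, and so $\theta$ may tend to zero with $k$. The number of summands remains $o(k\log k)$ provided that $\theta\sqrt{\log k}\to\infty$.

The factor $\theta^{-2}$ comes from the term $H^{\nu J^2}$ in Lemma \ref{l31}, which restricts the cluster argument to $\delta\ge\delta_0$. Better height estimates might reduce this factor, but they could not remove it. The estimate \eqref{42} says nothing about the set where $|h(\alpha)|>\delta Z$ once $\delta<Z^{-1/2}$, and the trivial bound in that range already requires a moment of order $k/\theta$.

The primes themselves have no divisor in $\D(Z)$, and our method gives no information about them. The conclusion of Theorem \ref{t3} for arbitrary sets $\X$, with $s\ll k$, would amount to an optimal mean value estimate for the classical Weyl sum $f(\alpha)$ in linearly many variables. That estimate would yield both $H(k)\ll k$ and the asymptotic formula in Waring's problem with $O(k)$ summands. It remains open.

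\end{document}
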